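\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\TL}{T^*\mathcal L}
\newcommand{\Con}{\mathscr C}
\newcommand{\pa}{\partial}
\newcommand{\Hp}{\mathrm H_p}
\newcommand{\Hq}{\mathrm H_q}
\newcommand{\Hb}{\mathcal H_\partial}
\newcommand{\Gb}{\mathcal G_\partial}
\newcommand{\Gd}{\mathcal G^{\mathrm d}_\partial}
\newcommand{\Gg}{\mathcal G^{\mathrm g}_\partial}
\newcommand{\Kb}{\mathcal K_\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\Ob}{\mathsf O}
\newcommand{\n}{\mathsf n}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\TG}{T_{\mathrm{GCC}}}
\DeclareMathOperator{\Char}{Char}
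\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Wave observability by superposition]
{Wave observability for $\Con^1$-metrics with a boundary:
a short proof by superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq, Dehman, and Le Rousseau proved that the geometric control
condition implies interior and boundary observability of Dirichlet
waves for a $\Con^1$-metric on a $\Con^2$-manifold, and that the
conclusion survives small Lipschitz perturbations. We give a short
proof of their theorem, under the same assumptions and in the same
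time. The transport equation for semi-classical measures is read off
from one Rellich identity. A compression of phase space turns it into
a continuity equation in Euclidean space, without boundary term.
Ambrosio's superposition principle then shows that the measure is an
average of generalized bicharacteristics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To observe a wave is to bound its energy by what is measured, during a
time $T$, on an open part of the domain or of its boundary. By
duality, such a bound amounts to exact controllability \cite{Lions}.
After the work of Rauch and Taylor \cite{RT}, Bardos, Lebeau, and
Rauch \cite{BLR} obtained it for smooth coefficients under the
geometric control condition (GCC), which is essentially necessary
\cite{BG}. Burq \cite{Burq} reached $\Con^2$-metrics. For a
$\Con^1$-metric the Hamiltonian vector field is merely continuous and
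rays may branch. Burq, Dehman, and Le Rousseau \cite{BDLR1} showed
that observability still holds provided that
\begin{center}
\emph{every ray, whichever way it branches, visits the observation
region in time $T$.}
\end{center}
They also showed that the metric may then be perturbed in the
Lipschitz topology, although the perturbed metric has no rays in the
usual sense.

Their proof is spread over three articles. A reduction to dyadic
frequencies is made in \cite{BDLRa}, a transport equation for
semi-classical measures is derived in \cite{BDLR1}, and the supports of
its solutions are described in \cite{BDLR2}. The last two steps are
long because of the boundary; compare with \cite{BDLR0}, where there
is none. The recent article \cite{BenSaid} follows the same scheme for
another boundary condition.

The present article contains a proof that uses no result from these
works. It rests on two remarks.
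\begin{itemize}
\item For the transport equation, it is enough to apply the Rellich
identity to a wave and to its image by a tangential Fourier
multiplier. General test functions are reached after the limit has been
taken, by division of polynomials. No rough symbol is quantized.
\item Test functions that do not depend on the conormal frequency at
the boundary do not see the boundary term of the equation. Finitely
many of them map phase space into a Euclidean space, where the usual
superposition principle applies. An elementary argument identifies the
resulting curves with generalized bicharacteristics.
\end{itemize}

\subsection{Metrics and wave equations}

Throughout, $\cM$ is a compact connected $\Con^2$-manifold of dimension
$d$ that contains its nonempty boundary $\pa\cM$, and
$\cL=\R\times\cM$. Local spaces such as $L^2_\loc(\cL)$ are understood
up to the boundary. To a Lipschitz metric $g$ and a positive Lipschitz
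function $\kappa$ one associates
\[
A=\kappa^{-1}\dv_g(\kappa\nabla_g),\qquad P=\pa_t^2-A .
\]
Integrals on $\cM$ and $\pa\cM$ are taken with respect to $\kappa$
times the Riemannian densities, and $\n$ is the inward unit normal. If
$v\in H^1_0(\cM)$ and $Av\in L^2(\cM)$, then
\begin{equation}\label{eq:ell}
\|v\|_{H^2(\cM)}\le C\|Av\|_{L^2(\cM)},
\end{equation}
where $C$ is locally uniform in $(\kappa,g)$ for the
$W^{1,\infty}$-topology \cite[Theorem 8.12]{GT}.

By a \emph{wave} we mean a complex-valued solution
$u\in\Con^0(\R;H^1_0(\cM))\cap\Con^1(\R;L^2(\cM))$ of $Pu=0$. It is
determined by its data $(u,\pa_tu)_{|t=0}\in H^1_0\times L^2$, and its
energy
\[
\E(u)=\tfrac12\big(\|\nabla_gu(t)\|^2_{L^2(\cM)}
+\|\pa_tu(t)\|^2_{L^2(\cM)}\big)
\]
does not depend on $t$.

\subsection{Main result}

The GCC and the time $\TG$ are recalled in Definition~\ref{def:gcc}.

\begin{theorem}\label{thm:main}
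Suppose $\kappa$ and $g$ are of class $\Con^1$. Let $\omega\subset\cM$
(resp.\ $\Gamma\subset\pa\cM$) be a nonempty open set that fulfills
the interior (resp.\ boundary) GCC, and let $T>\TG$. There exist
$\eps>0$ and $C>0$ with the following property. Let $\tilde\cM$ be a
$W^{2,\infty}$-manifold with Lipschitz coefficients
$(\tilde\kappa,\tilde g)$, and let $\psi:\cM\to\tilde\cM$ be a
$W^{2,\infty}$-diffeomorphism such that
\[
\|\psi^*\tilde\kappa-\kappa\|_{W^{1,\infty}}
+\|\psi^*\tilde g-g\|_{W^{1,\infty}}\le\eps .
\]
Then all waves on $(\tilde\cM,\tilde\kappa,\tilde g)$ satisfy
\[
\E(u)\le C\|\pa_tu\|^2_{L^2(]0,T[\times\psi(\omega))}
\qquad\big(\text{resp.}\ \
\E(u)\le C\|\pa_\n u\|^2_{L^2(]0,T[\times\psi(\Gamma))}\big).
\]
\end{theorem}

This is \cite[Theorems 1.7 and 1.8]{BDLR1}, with a constant $C$ that is
uniform with respect to the perturbation. Both inequalities are
invariant under pullback by $\psi$, so we take $\tilde\cM=\cM$ and
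$\psi=\mathrm{id}$. From now on $(\kappa,g)$ is the fixed
$\Con^1$-pair, and $(\kappa_k,g_k)$ denotes a sequence of Lipschitz
pairs that converges to it in $W^{1,\infty}$. The associated objects
are written $A_k$, $P_k$, $\E_k$, $\n_k$.

On the way we prove the propagation equation
\cite[Theorem 6.1]{BDLR1} in full, source term included
(Theorem~\ref{thm:prop}). We also prove a superposition principle at
the boundary (Theorem~\ref{thm:sup}), a statement of the kind asked for
in \cite[Section 1.1]{BDLR2}. The necessary condition for
observability given in \cite{BDLR1} is a separate result and is not
revisited.

\subsection{Origin of the arguments and outline}

The transport equation is due to G\'erard and Leichtnam \cite{GL}. For
smoother coefficients, testing it with operators that are tangential up
to one normal derivative is a known method; see \cite{BL} and, closest
to Section~\ref{sec:prop}, Galkowski, Spence, and Wunsch
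\cite[Section 4]{GSW}. Compressed phase space goes back to Melrose and
Sj\"ostrand \cite{MS}. It is used for measures in
\cite{Lebeau96,BL,GSW}, and the absence of mass at diffractive points
is also known in that setting. Mapping a continuity equation to a
linear space by means of test functions is a device of Ambrosio and
Trevisan \cite{AT}. The dyadic argument of Section~\ref{sec:hf} is a
sequential form of that in \cite{Lebeau92,Burq,BDLRa}, and the removal
of invisible waves follows \cite{BLR}. Our contribution is to show that
these ideas combine at the $\Con^1$ level, with no flow available, and
to identify the curves in Section~\ref{sec:curves}.

Besides basic facts on Sobolev spaces and waves, we quote four results:
the estimate \eqref{eq:ell}, elliptic unique continuation, the general
properties of semi-classical measures, and the superposition principle
in $\R^N$. None of them concerns propagation at a boundary.

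Sections~\ref{sec:geo} to~\ref{sec:scm} collect the geometry, the
Rellich identity, and the facts on measures that we need. In
Section~\ref{sec:obs} we state the two results on propagation and deduce
Theorem~\ref{thm:main}. They are proven in Sections~\ref{sec:prop}
and~\ref{sec:sup}.

\section{Geometry}\label{sec:geo}

\subsection{Local coordinates}

We use $\Con^2$-charts $x=(x_1,\dots,x_d)$ of $\cM$ with values in
$\{x_d\ge0\}$, in which $\pa\cM$ is given by $x_d=0$. They need not be
adapted to the metric. Write
\[
y=(y_0,\dots,y_d)=(t,x)=(y',z),\qquad
\eta=(\tau,\xi)=(\eta',\zeta),\qquad \varrho=(y,\eta)\in\TL,
\]
with $z=x_d$ and $\zeta=\xi_d$. Repeated indices are summed. The symbol
$p=-\tau^2+|\xi|_g^2$ is of class $\Con^1$, and its Hamiltonian vector
field $\Hp=\nabla_\eta p\cdot\nabla_y-\nabla_yp\cdot\nabla_\eta$ is
continuous. One has $\Hp t=-2\tau$ and $\Hp\tau=\Hp p=0$. Set
\[
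w=\Hp z=\pa_\zeta p,\qquad F=\Hp w,\qquad \Delta=w^2-4g^{dd}p .
\]
The function $w$ is $\Con^1$ and $F$ is continuous. Since
$\pa_\zeta w=2g^{dd}>0$, one may use $(y,\eta',w)$ as
$\Con^1$-coordinates. The function $\Delta$ is the discriminant of $p$
as a polynomial in $\zeta$, hence a $\Con^1$-function of $(y,\eta')$
only. Moreover,
\begin{equation}\label{eq:Delta}
\Delta=w^2\quad\text{and}\quad\Hp\Delta=2wF
\qquad\text{on }\Char p=\{p=0\}.
\end{equation}

\subsection{Boundary points and generalized bicharacteristics}

The set $\Char p\cap\{z=0\}$ consists of the hyperbolic set $\Hb$,
where $w\ne0$, and the glancing set $\Gb$, where $w=0$. The diffractive
set is $\Gd=\Gb\cap\{F>0\}$ and the gliding set is
$\Gg=\Gb\cap\{F<0\}$.

Set $\Kb=\{\Delta\ge0\}\subset T^*\pa\cL$. Above a point of $\Kb$ lie
the points $\varrho^\pm\in\Char p$ given by $w=\pm\sqrt\Delta$. If
$\Delta>0$, they are exchanged by reflection. For a $\Con^1$-function
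$b$ on $\TL$, define on $\Kb$
\begin{equation}\label{eq:jump}
[b]=\frac{b(\varrho^+)-b(\varrho^-)}{\langle\xi^+-\xi^-,\n\rangle}
=(g^{dd})^{-1/2}\int_0^1\pa_\zeta b
\big(\varrho^-+s(\varrho^+-\varrho^-)\big)\,ds .
\end{equation}
The second expression serves as the definition where $\Delta=0$.

Let $X$ be the vector field equal to $\Hp$ outside $\Gg$, and to the
gliding field $\Hp+(\Hp^2z/\mathrm H_z^2p)\,\mathrm H_z$ on $\Gg$. As
$\mathrm H_z=-\pa_\zeta$, in the coordinates $(y,\eta',w)$ this means
\begin{equation}\label{eq:X}
Xy=\Hp y,\qquad X\eta'=\Hp\eta',\qquad Xw=\max(F,0)
\qquad\text{on }\Gb .
\end{equation}
A change of chart multiplies $w$ and $\mathrm H_z$ at the boundary, and
$F$ on $\Gb$, by the same positive factor. These notions are therefore
intrinsic, and they agree with those of \cite[Section 2]{BDLR1}.

\begin{definition}\label{def:gb}
Let $B\subset\R$ be a set, not necessarily closed, all of whose points
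are isolated. A map $\gamma:\R\setminus B\to\Char p\setminus\Hb$ with
$\tau\neq0$ is a \emph{maximal generalized bicharacteristic} if
\begin{enumerate}
\item it is differentiable at every $s\notin B$, with
$\dot\gamma(s)=X(\gamma(s))$;
\item for $s_0\in B$, one has $z(\gamma(s))>0$ for $s\ne s_0$ close to
$s_0$, and $\gamma(s_0^\pm)=\varrho^\pm$ for a pair of hyperbolic
points $\varrho^\pm$ as above.
\end{enumerate}
The limits $\gamma(s_0^\pm)$ count as points of $\gamma$.
\end{definition}

\subsection{Geometric control conditions}

Extend $g$ beyond $\pa\cM$ as a $\Con^1$-metric. A point above $\pa\cL$
is an \emph{escape point} if all the integral curves of $\Hp$ through
it leave $\TL$ at once in the future, or if they all do so in the past.
We only use the following consequence. If an integral curve of $\Hp$
remains in $\TL$ for $s$ in an open interval, none of the corresponding
points is an escape point.

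\begin{definition}\label{def:gcc}
The set $\omega$ fulfills the \emph{interior GCC} in time $T$ if every
maximal generalized bicharacteristic has a point above
$]0,T[\times\omega$. The set $\Gamma$ fulfills the \emph{boundary GCC}
in time $T$ if every such curve contains an escape point above
$]0,T[\times\Gamma$. In both cases $\TG$ is the infimum of these times.
\end{definition}

By translation invariance, the condition then holds on every open
interval of length greater than $\TG$.

\section{A Rellich identity and the normal derivative}

In a chart, set $\sigma=\kappa(\det g)^{1/2}$ and let
$G=(G^{ij})_{0\le i,j\le d}$ be the symmetric matrix such that
$q:=G^{ij}\eta_i\eta_j=\sigma p$. Then
$Q:=\pa_iG^{ij}\pa_j=-\sigma P$. Define $\sigma_k$, $G_k$, $Q_k$ in the
same way. We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_0$ for the inner
products on $\{z>0\}$ and $\{z=0\}$ given by the Lebesgue measures.

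\begin{lemma}\label{lem:rellich}
Let $G$ be any real symmetric Lipschitz matrix and
$Q=\pa_iG^{ij}\pa_j$. Suppose $u,v\in H^2(\{z>0\})$ vanish at $z=0$.
For a real $\varphi\in\Con^\infty_c(\R^{d+1})$ and $0\le\ell\le d$, one
has
\begin{multline}\label{eq:rellich}
(\varphi\,Qv,\pa_\ell u)+(\varphi\,\pa_\ell v,Qu)
=\big(\pa_\ell(\varphi G^{ij})\,\pa_iv,\pa_ju\big)
-\big(G^{ij}(\pa_i\varphi)\,\pa_jv,\pa_\ell u\big)\\
-\big(G^{ij}(\pa_i\varphi)\,\pa_\ell v,\pa_ju\big)
-\delta_{\ell d}\,(\varphi G^{dd}\pa_zv,\pa_zu)_0 .
\end{multline}
\end{lemma}

\begin{proof}
At $z=0$ the tangential derivatives of $u$ and $v$ vanish. Integrate by
parts once in each term on the left. This gives the second and third
terms on the right, twice the boundary term, and
$-\int\varphi G^{ij}\pa_\ell(\pa_iv\,\pa_j\bar u)\,dy$. Integrating the
latter by parts gives the first term and cancels one of the two
boundary terms.
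\end{proof}

\begin{corollary}\label{cor:trace}
Let $J\Subset J'$ be bounded open intervals. If $u\in H^1_\loc(\cL)$
vanishes on $\pa\cL$ and $P_ku\in L^2_\loc(\cL)$, then
\[
\|\pa_{\n_k}u\|_{L^2(J\times\pa\cM)}
\le C\big(\|u\|_{H^1(J'\times\cM)}+\|P_ku\|_{L^2(J'\times\cM)}\big),
\]
with $C$ independent of $k$. In particular, a wave satisfies
$\|\pa_{\n_k}u\|^2_{L^2(]a,a+1[\times\pa\cM)}\le C\E_k(u)$ for all
$a\in\R$.
\end{corollary}

\begin{proof}
At the boundary $\pa_{\n_k}u=(g_k^{dd})^{1/2}\pa_zu$. If
$u\in H^2_\loc(\cL)$, take $v=u$, $\ell=d$, $\varphi\ge0$ in
\eqref{eq:rellich} and sum over finitely many charts. In general,
mollify $u$ in $t$. The mollified functions lie in $H^2_\loc(\cL)$ by
\eqref{eq:ell}, and their normal derivatives form a Cauchy family, whose
limit defines the trace.
\end{proof}

\section{Semi-classical measures}\label{sec:scm}

\subsection{General properties}

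Let $h_k\to0^+$. We often write $h$ for $h_k$, and we extract
subsequences without mention. If $u=(u_k)$ and $v=(v_k)$ are bounded in
$L^2(\R^n)$, there is a finite complex measure $m_{u,v}$ on $\R^{2n}$
such that
\begin{equation}\label{eq:scm}
\big(c\,\beta(hD)u_k,v_k\big)_{L^2(\R^n)}\longrightarrow
\int c(y)\beta(\eta)\,dm_{u,v},
\qquad c\in\Con^0_c,\quad\beta\in\Con^\infty_c .
\end{equation}
The following facts are classical; see \cite[Section 1]{GL} and
\cite[Section 1]{GMMP}.
\begin{enumerate}
\item[(M1)] The map $(u,v)\mapsto m_{u,v}$ is a nonnegative Hermitian
form; in particular $\supp m_{u,v}\subset\supp m_{u,u}$. Replacing
$u_k$ by $c\,\beta(hD)u_k$, with $c\in\Con^0_c$ and $\beta$ smooth and
bounded, multiplies $m_{u,v}$ by $c\beta$.
\item[(M2)] Call $u$ \emph{$h$-oscillating} if
$\limsup_k\|\mathbf 1_{|hD|>R}\,u_k\|_{L^2}\to0$ as $R\to\infty$. If $u$
or $v$ is $h$-oscillating, then \eqref{eq:scm} holds for every smooth
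bounded $\beta$.
\item[(M3)] The construction is local in $y$, and it is invariant under
$\Con^1$-changes of variables lifted to the cotangent bundle.
\end{enumerate}

Sequences bounded in $L^2_\loc(\cL)$ thus have measures on $\TL$. In a
chart one extends them by zero to $z<0$ and takes $\sigma\,m_{u,v}$,
which accounts for the density. Sequences bounded in
$L^2_\loc(\pa\cL)$ likewise have measures on $T^*\pa\cL$.

Let $\chi\in\mathscr S(\R)$. Suppose that $\hat\chi$ has compact
support, or that the $L^2$-norms of the sequences on time intervals of
length one are uniformly bounded. The commutator of the convolution
$\chi(hD_t)$ with a $\Con^1_c$-cutoff is then $O(h)$ on these
sequences, and (M1) gives:
\begin{enumerate}
\item[(M4)] Applying $\chi(hD_t)$ to both sequences multiplies their
measure by $|\chi(\tau)|^2$.
\end{enumerate}

\subsection{Sequences that vanish at the boundary}

We consider sequences such that, in every chart,
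\begin{equation}\label{eq:bounds}
\begin{gathered}
(h\pa)^\alpha u_k\ \text{is bounded in }L^2_\loc(\cL)
\ \text{ for }|\alpha|\le2,\\
u_{k|z=0}=0,\qquad h\pa_zu_{k|z=0}\ \text{is bounded in }
L^2_\loc(\pa\cL).
\end{gathered}
\end{equation}
These properties are preserved by multiplication by a cutoff.

\begin{lemma}\label{lem:deriv}
Suppose the $u_k$ satisfy \eqref{eq:bounds} and are supported in a
fixed compact subset of a chart. Set
$u_k^\alpha=\mathbf 1_{z>0}(hD)^\alpha u_k$. Then $u^\alpha$ is
$h$-oscillating for $|\alpha|\le1$. For $|\alpha|\le2$ and any bounded
sequence $v$ of $L^2(\R^{d+1})$, one has
$m_{u^\alpha,v}=\eta^\alpha m_{u,v}$.
\end{lemma}

\begin{proof}
If $|\alpha|\le1$, the functions $h^{(d+1)/2}u_k^\alpha(h\,\cdot)$ are
bounded in $H^1(\{z>0\})$. Their extensions by zero are then bounded in
$H^{1/4}(\R^{d+1})$ \cite[Chapter 1, Theorem 11.4]{LM}. This gives the
first statement.

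In the sense of distributions $(hD)^\alpha u^0_k=u_k^\alpha$, except
for $(hD)^\alpha=(hD_z)^2$, where the difference is
$-h\,(h\pa_zu_{k|z=0})\otimes\delta_{z=0}$. For $\beta\in\Con^\infty_c$,
the Plancherel formula shows that $\beta(hD)$ maps this difference to a
function of $L^2$-norm $O(h^{1/2})$. Hence
$\beta(hD)u^\alpha_k-(\eta^\alpha\beta)(hD)u^0_k\to0$ in $L^2$, which
gives the second statement.
\end{proof}

In particular, if $(u_k)$ satisfies \eqref{eq:bounds} and has measure
$\mu$, then (M2) gives, for $c\in\Con^0_c(\cL)$,
\begin{equation}\label{eq:energy}
\int_\cL c\,|h\pa_tu_k|^2\to\int c\,\tau^2\,d\mu,\qquad
\int_\cL c\,|h\nabla_{g}u_k|_g^2\to\int c\,|\xi|_g^2\,d\mu .
\end{equation}

\section{Propagation of measures and proof of observability}
\label{sec:obs}

\subsection{The propagation equation and the superposition theorem}

Suppose $u_k\in H^1_\loc(\cL)$ vanishes on $\pa\cL$ and $P_ku_k=f_k$.
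Suppose $u_k$ and $hf_k$ are bounded in $L^2_\loc(\cL)$, and
$h\pa_{\n_k}u_k$ is bounded in $L^2_\loc(\pa\cL)$. Denote by $\mu$ the
measure of $(u_k)$, by $M_{0,1}$ that of the pair $(u_k,hf_k)$, and by
$\nu$ that of $(h\pa_{\n_k}u_k)$.

\begin{theorem}\label{thm:prop}
One has $\supp\mu\subset\Char p$ and $\supp\nu\subset\Kb$. For every
$b\in\Con^1_c(\TL)$ supported in $\{\tau\ne0\}$,
\begin{equation}\label{eq:GL}
\int\Hp b\,d\mu+2\int b\,d\Im M_{0,1}+\int[b]\,d\nu=0 .
\end{equation}
\end{theorem}

In \cite[Theorem 6.1]{BDLR1} the supports of $\mu$ and $\nu$ are
assumed to avoid the zero section. Then $|\tau|$ is bounded from below
on these supports, locally in $y$, and \eqref{eq:GL} holds for all
$b\in\Con^1_c(\TL)$. This is the statement given there.

\begin{theorem}\label{thm:sup}
Let $0<\tau_0<\tau_1$. Let $\mu$ and $\nu$ be nonnegative Radon
measures supported in $\Char p$ and $\Kb$ respectively, and in
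$\{\tau_0\le|\tau|\le\tau_1\}$. Suppose
\begin{equation}\label{eq:GL0}
\int\Hp b\,d\mu+\int[b]\,d\nu=0,\qquad b\in\Con^1_c(\TL).
\end{equation}
Let $U$ be an open subset of $\pa\cL$, possibly empty, above which
$\nu$ vanishes. There is a finite measure $\pi$ on a set of maximal
generalized bicharacteristics, none of which contains an escape point
above $U$, such that for all Borel functions $b\ge0$
\begin{equation}\label{eq:sup}
\int b\,d\mu=\int\Big(\int_\R b(\gamma(s))\,ds\Big)d\pi(\gamma).
\end{equation}
\end{theorem}

These theorems are proven in Sections~\ref{sec:prop}
and~\ref{sec:sup}. We first deduce Theorem~\ref{thm:main} from them.

\subsection{High frequencies}\label{sec:hf}

In the interior case set $Y=L^2(\omega)$ and
$\Ob_ku=\pa_tu_{|\R\times\omega}$. In the boundary case set
$Y=L^2(\Gamma)$ and $\Ob_ku=\pa_{\n_k}u_{|\R\times\Gamma}$. Write $\Ob$
for the operator associated with $(\kappa,g)$. By conservation of
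energy and Corollary~\ref{cor:trace}, waves for $P_k$ satisfy
\begin{equation}\label{eq:adm}
\|\Ob_ku\|^2_{L^2(]a,a+1[;Y)}\le C\E_k(u),\qquad a\in\R .
\end{equation}

\begin{proposition}\label{prop:hf}
Let $T>\TG$. There is no sequence of waves $u_k$ for $P_k$ such that
$\E_k(u_k)=1$, the data of $u_k$ tend weakly to $0$ in
$H^1_0\times L^2$, and $\Ob_ku_k\to0$ in $L^2(]0,T[;Y)$.
\end{proposition}

\begin{proof}
Suppose there is one. Choose $\delta>0$ such that
$I=\,]\delta,T-\delta[$ has length greater than $\TG$.

\emph{Step 1: selection of one dyadic block.} Choose a real even
function $\chi\in\Con^\infty_c(\{\frac12<|\tau|<2\})$ such that
$\sum_{j\in\Z}\chi(2^{-j}\tau)^2=1$ for $\tau\ne0$, and set
$\chi_j=\chi(2^{-j}D_t)$. On waves, $\chi_j$ acts as
$\chi(2^{-j}\sqrt{-A_k})$ and commutes with $\Ob_k$. Thus
$\sum_j\E_k(\chi_ju_k)=1$, and for fixed $J$
\[
\sum_{j<J}\E_k(\chi_ju_k)\le C4^J\big(\|u_k(0)\|^2_{L^2}
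+\|(-A_k)^{-1/2}\pa_tu_k(0)\|_{L^2}^2\big)\longrightarrow0 .
\]
Both norms tend to $0$ because $H^1_0\subset L^2$ is compact; the
second one is the pairing of $\pa_tu_k(0)$ with a bounded sequence of
$H^1_0$. Hence $\sum_{j\ge J_k}\E_k(\chi_ju_k)\ge\frac12$ for $k$ large
and some sequence $J_k\to\infty$.

Split $\Ob_ku_k$ into its parts inside and outside $]0,T[$. The kernel
of $\chi_j$ is bounded by $C2^{-j}|t|^{-2}$. By \eqref{eq:adm}, the
image of the outer part by $\chi_j$ is therefore $O(2^{-j})$ in
$L^2(I;Y)$. The Plancherel formula for the inner part gives
\[
\sum_{j\ge J_k}\|\Ob_k\chi_ju_k\|^2_{L^2(I;Y)}
\le2\|\Ob_ku_k\|^2_{L^2(]0,T[;Y)}+C4^{-J_k}\longrightarrow0 .
\]
Comparing the two sums, one finds $j_k\ge J_k$ such that
$\chi_{j_k}u_k\neq0$ and
$\|\Ob_k\chi_{j_k}u_k\|^2_{L^2(I;Y)}=o\big(\E_k(\chi_{j_k}u_k)\big)$.
Set $h_k=2^{-j_k}$. A multiple $v_k$ of $\chi_{j_k}u_k$ satisfies
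\begin{equation}\label{eq:vk}
h^2\E_k(v_k)=1,\qquad h\,\Ob_kv_k\to0\ \text{ in }L^2(I;Y).
\end{equation}

\emph{Step 2: the measures.} By spectral localization, \eqref{eq:ell},
and Corollary~\ref{cor:trace}, the sequence $(v_k)$ satisfies
\eqref{eq:bounds}, uniformly on time intervals of length one. Let $\mu$
and $\nu$ be the measures of $(v_k)$ and $(h\pa_{\n_k}v_k)$. One has
$v_k=\tilde\chi(hD_t)v_k$ for any
$\tilde\chi\in\Con^\infty_c(\{\frac12<|\tau|<2\})$ equal to $1$ on
$\supp\chi$. By (M4), both measures are supported in
$\{\frac12\le|\tau|\le2\}$. Theorem~\ref{thm:prop} with $f_k=0$ shows
that they fulfill the assumptions of Theorem~\ref{thm:sup}. Moreover
$\mu\ne0$ by \eqref{eq:energy} and \eqref{eq:vk}, so that $\pi\ne0$.

\emph{Step 3: interior observation.} Take $U=\emptyset$. By the GCC,
each curve $\gamma$ passes above the open set $I\times\omega$. Its base
point is continuous in $s$, so it stays there for an interval of values
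of $s$. By \eqref{eq:sup}, $\mu$ has positive mass above
$I\times\omega$. But \eqref{eq:energy} and \eqref{eq:vk} show that
$\tau^2\mu$ vanishes there, a contradiction.

\emph{Step 4: boundary observation.} By \eqref{eq:vk} one may take
$U=I\times\Gamma$. As $\pi\neq0$, some maximal generalized
bicharacteristic contains no escape point above $I\times\Gamma$. This
contradicts the GCC.
\end{proof}

\subsection{Invisible waves and end of the proof}

\begin{lemma}\label{lem:inv}
Let $T>\TG$. A wave for $P$ such that $\Ob u=0$ on $]0,T[$ is zero.
\end{lemma}

\begin{proof}
Let $N_T$ be the space of such waves. It is closed for the energy norm.
By Proposition~\ref{prop:hf} with $(\kappa_k,g_k)=(\kappa,g)$, it
contains no infinite orthonormal sequence, so it has finite dimension.
The same holds for $N_{T'}$ if $\TG<T'<T$, and these spaces decrease as
$T'$ increases. Hence $N_{T_1}=N_{T_2}=:N$ for some $\TG<T_1<T_2<T$.
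Time translation by $s\in[0,T_2-T_1]$ maps $N_{T_2}$ into $N_{T_1}$.
Thus $N$ is invariant under time translations.

If $N\ne\{0\}$, the translations have a common eigenvector
$e^{rt}\phi(x)$ in $N$. Then $\phi\in H^2\cap H^1_0$ is nonzero,
$A\phi=r^2\phi$, and $r\ne0$. Moreover $\phi=0$ on $\omega$, or
$\pa_\n\phi=0$ on $\Gamma$. In the second case, the extension of $\phi$
by zero across $\Gamma$ is an $H^2$-solution of the equation with
extended coefficients. Now, a solution of a second-order elliptic
equation with real Lipschitz principal coefficients and bounded
lower-order terms that vanishes on an open set vanishes on the whole
connected domain \cite[Section 17.2]{Hormander}. Thus $\phi=0$, a
contradiction. Hence $N_T\subset N=\{0\}$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
If the result fails, there exist $(\kappa_k,g_k)\to(\kappa,g)$ and waves
$u_k$ for $P_k$ with $\E_k(u_k)=1$ and $\Ob_ku_k\to0$ in
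$L^2(]0,T[;Y)$. We may assume that their data converge weakly. Passing
to the limit in the weak formulation, one sees that $u_k$ converges
weakly in $H^1_\loc(\cL)$ to the wave $u$ for $P$ that has the limit
data.

Moreover $\Ob_ku_k$ converges weakly to $\Ob u$ on bounded intervals.
This is clear in the interior case. In the boundary case it follows from
\eqref{eq:adm} and the Green formula
$(G_k^{ij}\pa_iu_k,\pa_j\varphi)=-(G_k^{dd}\pa_zu_k,\varphi)_0$, valid
for test functions $\varphi$ in a chart. Thus $\Ob u=0$ on $]0,T[$, and
$u=0$ by Lemma~\ref{lem:inv}. This contradicts
Proposition~\ref{prop:hf}.
\end{proof}

\section{Proof of the propagation equation}\label{sec:prop}

\subsection{Filtering and localization}

Let $\chi\in\mathscr S(\R)$ have a compactly supported Fourier
transform. Replacing $u_k$ and $f_k$ by $\chi(hD_t)u_k$ and
$\chi(hD_t)f_k$ preserves the assumptions, and multiplies the three
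measures by $|\chi(\tau)|^2$. One can choose $\chi$ without zeros on any
given bounded interval, and $\Hp\tau=0$. Using $b/|\chi|^2$ as a test
function, one sees that it suffices to prove Theorem~\ref{thm:prop} for
the filtered sequences.

For these sequences, $(h\pa_t)^ju_k$ and
$h^2A_k(h\pa_t)^ju_k=(h\pa_t)^{j+2}u_k-h^2(h\pa_t)^jf_k$ are bounded in
$L^2_\loc(\cL)$ for all $j$. With \eqref{eq:ell} and the inequality
$\|h\nabla_{g_k}v\|^2\le\|h^2A_kv\|\,\|v\|$ for $v\in H^2\cap H^1_0$,
one obtains \eqref{eq:bounds}.

By a partition of unity, we may work above a small open set $O$ in a
chart. Multiply $u_k$ by a cutoff equal to $1$ near $\overline O$.
Multiply $G_k$ and $G$ by a larger cutoff, so that they are defined on
the whole half-space. Then $r_k=-hQ_ku_k$ is bounded in $L^2(\{z>0\})$
and equals $\sigma_khf_k$ on $O$. Set $m=m_{u,u}$, and let $m_0$ be the
measure of $h\pa_zu_{k|z=0}$ for the Lebesgue measure. The density on
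$\pa\cL$ is $\sigma(g^{dd})^{1/2}dy'$. Hence, above $O$,
\begin{equation}\label{eq:dict}
\mu=\sigma m,\qquad M_{0,1}=m_{u,r},\qquad
\nu=(g^{dd})^{1/2}G^{dd}\,m_0 .
\end{equation}

Since $G_k$ is uniformly Lipschitz, one has
$G^{ij}_k(hD_i)(hD_j)u_k=hr_k+O(h)\to0$ in $L^2(\{z>0\})$.
Lemma~\ref{lem:deriv} gives $q\,m=0$. Thus $\mu$ and $M_{0,1}$ are
supported in $\Char p$. Since $\Hq=\sigma\Hp$ on that set, one has
$\Hq b\,dm=\Hp b\,d\mu$.

\subsection{Limit in the Rellich identity}

Take real functions $\varphi\in\Con^\infty_c(O)$ and
$\beta\in\Con^\infty_c(\R^d_{\eta'})$, and set $B=\beta(hD_{y'})$. This
operator preserves the Dirichlet condition and commutes with
derivatives. If $\beta(\eta')=\int K(v)e^{\ii v\cdot\eta'}dv$, it is
given by $Bu(y)=\int K(v)\,u(y'+hv,z)\,dv$, so that
\[
[G_k,B]u(y)=-\int K(v)\big(G_k(y'+hv,z)-G_k(y)\big)u(y'+hv,z)\,dv .
\]
Let $\varpi$ be a bounded modulus of continuity for $\nabla G$. One has
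\[
\big|G_k(y'+hv,z)-G_k(y)-hv\cdot\nabla_{y'}G(y)\big|
\le Ch|v|\big(\|G_k-G\|_{W^{1,\infty}}+\varpi(h|v|)\big).
\]
As $K$ is a Schwartz function, it follows that
\begin{equation}\label{eq:comm}
h^{-1}[G_k,B]=\ii\,\nabla_{y'}G\cdot(\nabla\beta)(hD_{y'})+o(1)
\end{equation}
in operator norm on $L^2(\R^d_{y'})$, uniformly in $z\ge0$.

Apply \eqref{eq:rellich} with the matrix $G_k$, $u=u_k$, and $v=Bu_k$,
and multiply by $h^2$. In each interior term below, at least one factor
is a first-order derivative of $u_k$. Its limit is thus given by
Lemma~\ref{lem:deriv} and (M2). Recall that $G_k$ and $\nabla G_k$
converge uniformly to the continuous functions $G$ and $\nabla G$.

The interior terms on the right-hand side converge to
\[
\int\beta\,\big(\pa_{y_\ell}(\varphi q)-\eta_\ell\Hq\varphi\big)\,dm
=-\int\beta\,\Hq(\varphi\eta_\ell)\,dm,
\]
since $q\,m=0$. The boundary term converges to
$-\delta_{\ell d}\int\varphi\beta\,G^{dd}\,dm_0$.

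On the left-hand side, write
$Q_kBu_k=BQ_ku_k+\pa_i[G_k^{ij},B]\pa_ju_k$. The two terms that contain
$Q_ku_k$ give
\[
-(\varphi Br_k,h\pa_\ell u_k)-(\varphi Bh\pa_\ell u_k,r_k)
\longrightarrow2\int\varphi\beta\eta_\ell\,d\Im M_{0,1}.
\]
In the remaining term, integrate by parts in $y_i$. By \eqref{eq:comm}
and \eqref{eq:bounds}, the boundary contribution and that of
$\pa_i\varphi$ are $O(h)$. What is left is
\[
-\big(\varphi\,h^{-1}[G_k^{ij},B]\,h\pa_ju_k,\ h^2\pa_i\pa_\ell u_k\big)
\longrightarrow
-\int\varphi\eta_\ell\,\nabla_{y'}q\cdot\nabla\beta\,dm
=\int\varphi\eta_\ell\,\Hq\beta\,dm .
\]
Collecting the limits and using \eqref{eq:dict}, one finds, for
$b=\varphi\beta\eta_\ell$,
\begin{equation}\label{eq:affine}
\int\Hp b\,d\mu+2\int b\,d\Im M_{0,1}
+\int(g^{dd})^{-1/2}\,\pa_\zeta b\;d\nu=0 .
\end{equation}

\subsection{General test functions}

The part of $\Char p$ that lies above a compact set in the variables
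$(y,\eta')$ is compact. Sums of products $\varphi(y)\beta(\eta')$ are
dense in $\Con^1_c(O\times\R^d)$. Taking $\ell=0$ and $\ell=d$, one
thus obtains \eqref{eq:affine} for
\[
b=b_0(y,\eta')\,\tau+b_1(y,\eta')\,\zeta,\qquad
b_0,b_1\in\Con^1_c(O\times\R^d).
\]
If $b_0=0$ and $b_1$ is supported in $\{\Delta<0\}$, then $b$ vanishes
near $\Char p$, and \eqref{eq:affine} reduces to
$\int(g^{dd})^{-1/2}b_1\,d\nu=0$. Hence $\supp\nu\subset\Kb$. By
\eqref{eq:jump}, equation \eqref{eq:affine} is then the same as
\eqref{eq:GL} for the functions $b$ above.

Next, let $b$ be a polynomial in $\zeta$ whose coefficients belong to
$\Con^1_c(O\times\R^d)$ and are supported in $\{\tau\ne0\}$. The
polynomial $p$ has degree two in $\zeta$ and leading coefficient
$g^{dd}>0$. Euclidean division gives $b=b_0\tau+b_1\zeta+c\,p$, with
$b_0,b_1$ as above and $c$ of class $\Con^1$. The term $cp$ contributes
nothing to \eqref{eq:GL}. Indeed, $cp$ and $\Hp(cp)=p\,\Hp c$ vanish on
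$\Char p$, and $[cp]=0$ because $\varrho^\pm$ correspond to the roots of
$p$, a double root if $\Delta=0$. Thus \eqref{eq:GL} holds for $b$.

Finally, let $b\in\Con^1_c$ be supported above $O$ and in
$\{\tau\ne0\}$. Choose a cutoff $\theta(y,\eta')$, supported in the same
region, such that $\theta b=b$. By the Weierstrass theorem, there are
polynomials $b^{(n)}(y,\eta)$ that converge to $b$ in $\Con^1_\loc$.
Equation \eqref{eq:GL} holds for $\theta b^{(n)}$, and it passes to the
limit by \eqref{eq:jump}. This proves Theorem~\ref{thm:prop}.\qed

\section{Proof of the superposition theorem}\label{sec:sup}

Set $S=\Char p\cap\{\tau_0\le|\tau|\le\tau_1\}$. This is the product of
the time axis and a compact set. Equation \eqref{eq:GL0} only involves
$b$ and its differential on $S$. It therefore holds for any $b$ of class
$\Con^1$ near $S$ whose support meets $S$ in a compact set.

\subsection{Two negligible sets}

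\begin{lemma}\label{lem:null}
One has $\mu(\Hb\cup\Gd)=0$.
\end{lemma}

\begin{proof}
We work in a chart. First take $b=\eps\arctan(z/\eps)\,c$ with
$c\in\Con^1_c$. Then $[b]=0$, and
$\Hp b=cw\,(1+z^2/\eps^2)^{-1}+O(\eps)$. Letting $\eps\to0$ in
\eqref{eq:GL0} gives $\int_{\{z=0\}}cw\,d\mu=0$. As $c$ is arbitrary,
$\mu(\Hb)=0$.

Next take $b=\eps\arctan(w/\eps)\,c(y,\eta')$ with $0\le c\in\Con^1_c$.
This function is nondecreasing in $\zeta$, so $[b]\ge0$ and
$\int\Hp b\,d\mu\le0$. Since
$\Hp b=cF\,(1+w^2/\eps^2)^{-1}+O(\eps)$ on $S$, one obtains
$\int_{\{w=0\}}cF\,d\mu\le0$. The variables $(y,\eta')$ are coordinates
on $\{w=0\}$. Hence $F\le0$ $\mu$-almost everywhere on this set, and
$\mu(\Gd)=0$.
\end{proof}

\subsection{Compression of phase space}

We use Ambrosio's superposition principle in the following form.

\begin{theorem}[{\cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}}]
\label{thm:amb}
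Let $K\subset\R^N$ be compact and $V:\R^{1+N}\to\R^N$ a bounded Borel
map. Let $m$ be a nonnegative Radon measure on $\R\times K$ such that
$\int(\pa_t\phi+V\cdot\nabla\phi)\,dm=0$ for all
$\phi\in\Con^1_c(\R^{1+N})$. There is a finite measure $\pi$ on
$\Con^0(\R;\R^N)$, carried by Lipschitz curves $Z$ with
$\dot Z(t)=V(t,Z(t))$ a.e., such that
$\int\phi\,dm=\iint\phi(t,Z(t))\,dt\,d\pi(Z)$ for all Borel $\phi\ge0$.
\end{theorem}

The reference deals with a curve of probability measures on a bounded
time interval. To reduce to that case, note that test functions of $t$
alone give $m=m_t\,dt$ with $m_t$ of constant mass. Then use the time
$\arctan t$ and the position $Z/(1+t^2)$. The new velocity
$V-2tZ/(1+t^2)$ is bounded for $Z\in K$.

Choose a nonnegative function $\lambda\in\Con^1(\cL)$, bounded together
with its differential, whose zero set is exactly $\pa\cL\setminus U$. A
series of bump functions will do. Choose finitely many charts of $\cM$
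and nonnegative $\Con^1$-functions $\theta$, one compactly supported in
each chart, with a positive sum. Let $\Psi:\TL\to\R^N$ be the
$\Con^1$-map whose components are $\tau$ and, for each chart,
\[
\theta,\qquad\theta x_j\ \ (1\le j\le d),\qquad
\theta\xi_j\ \ (1\le j\le d-1),\qquad\theta\lambda\zeta .
\]
Set $\Phi=(t,\Psi)$. The following properties hold.
\begin{enumerate}
\item[(a)] $\Psi$ and $\Hp\Psi$ are bounded on $S$, and $\Phi_{|S}$ is
proper.
\item[(b)] Above $\pa\cL\setminus U$, the map $\Phi$ does not depend on
$\zeta$. Indeed $\lambda=0$ there, and adding a conormal covector to
$\xi$ does not change its tangential components in any chart.
\item[(c)] Two distinct points of $S$ with the same image share
$(y,\eta')$ and satisfy $\lambda=0$. They are thus a pair
$\varrho^\pm\in\Hb$.
\end{enumerate}
The set $S\cap\Hb$ is $\sigma$-compact. By (a) and (c), $\Phi$ is a
homeomorphism from $S\setminus\Hb$ onto the Borel set
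$\Phi(S)\setminus\Phi(S\cap\Hb)$. One therefore defines a bounded Borel
map $V$ by
\[
V(\Phi(\varrho))=-\frac1{2\tau}\,\Hp\Psi(\varrho)
\quad\text{for }\varrho\in S\setminus\Hb,\qquad V=0\ \text{ elsewhere}.
\]
For $\phi\in\Con^1_c(\R^{1+N})$, take $b=-(2\tau)^{-1}\phi\circ\Phi$ in
\eqref{eq:GL0}. By (b), $[b]=0$ on the support of $\nu$. On
$S\setminus\Hb$, which carries $\mu$, one has
$\Hp b=(\pa_t\phi+V\cdot\nabla\phi)\circ\Phi$. Hence
Theorem~\ref{thm:amb} applies to $m=\Phi_*\mu$ and provides a measure
$\pi$.

By Lemma~\ref{lem:null} and the Fubini theorem, $\pi$-almost every curve
$Z$ satisfies $(t,Z(t))\in\Phi\big(S\setminus(\Hb\cup\Gd)\big)$ for
almost all $t$. As $\Phi(S)$ is closed, $(t,Z(t))\in\Phi(S)$ for all
$t$. The component $\tau$ of $Z$ is constant, since $\Hp\tau=0$. Set
$t=-2\tau s$ and pick $\gamma(s)\in S$ with $\Phi(\gamma(s))=(t,Z(t))$,
making either choice if there are two. Then
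\begin{gather}
\Phi\circ\gamma\ \text{is Lipschitz, and}\quad
\tfrac{d}{ds}\Phi(\gamma(s))=\Hp\Phi(\gamma(s))\ \text{ a.e.},
\label{eq:P1}\\
\gamma(s)\notin\Hb\cup\Gd\quad\text{for almost all }s.\label{eq:P2}
\end{gather}
Apply the formula of Theorem~\ref{thm:amb} to the function equal to
$b\circ\Phi^{-1}$ on $\Phi(S\setminus\Hb)$ and to $0$ elsewhere. This
gives \eqref{eq:sup}, once $\pi$ is multiplied by the factor $2|\tau|$
that comes from $dt=2|\tau|\,ds$. Theorem~\ref{thm:sup} is now a
consequence of the next lemma.

\subsection{Identification of the curves}\label{sec:curves}

\begin{lemma}
Suppose $\gamma:\R\to S$ satisfies \eqref{eq:P1} and \eqref{eq:P2}, and
set $B=\gamma^{-1}(\Hb)$. Then $\gamma_{|\R\setminus B}$ is a maximal
generalized bicharacteristic, and it contains no escape point above $U$.
\end{lemma}

\begin{proof}
Fix $s_0$ and a chart whose function $\theta$ is positive at
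$\gamma(s_0)$. We write $z(s)$, $w(s)$, $F(s)$ for the values along
$\gamma$. Divide the components of $\Psi$ by $\theta$. By
\eqref{eq:P1}, near $s_0$ the functions $y$, $\eta'$, $\lambda\zeta$ are
Lipschitz along $\gamma$, and their derivatives are given almost
everywhere by $\Hp$. The same then holds for $\Delta(y,\eta')$. By
\eqref{eq:Delta}, $w^2$ is Lipschitz and
\begin{equation}\label{eq:zw}
\dot z=w,\qquad\tfrac d{ds}(w^2)=2wF\qquad\text{a.e.}
\end{equation}
In particular, if $w(s_0)=0$, then $\gamma$ is continuous at $s_0$.

\emph{Case 1: $\lambda>0$ at $\gamma(s_0)$.} This covers the interior
points and the points above $U$. Here $\zeta$ is Lipschitz too, and
$\dot\gamma=\Hp(\gamma)$ almost everywhere near $s_0$. As $\Hp$ is
continuous, $\gamma$ is a $\Con^1$ integral curve near $s_0$. It stays
in $\TL$, so $\gamma(s_0)$ is not an escape point. If $z(s_0)=0$, then
$s_0$ is a minimum of $z$, which gives $w(s_0)=0$ and $F(s_0)\ge0$. In
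all situations $s_0\notin B$ and $\dot\gamma(s_0)=X(\gamma(s_0))$.

In the remaining cases $z(s_0)=0$.

\emph{Case 2: $\gamma(s_0)\in\Hb\cup\Gd$.} There is an interval $J$
around $s_0$ on which either $w\neq0$ throughout or $F>0$ throughout. At
the points of $J$ where $z>0$, one has $\dot z=w$ and $\ddot z=F$ by
Case~1, so none of them is a local maximum of $z$. If $z$ had a second
zero $s_1\in J$, it would therefore vanish between $s_0$ and $s_1$. The
curve would lie in $\Hb\cup\Gd$ on that interval, contrary to
\eqref{eq:P2}. Hence $z>0$ on $J\setminus\{s_0\}$, and $\gamma$ is an
integral curve of $\Hp$ on both sides of $s_0$.

If $\gamma(s_0)\in\Gd$, then $\gamma$ is continuous at $s_0$, hence
differentiable there with derivative $\Hp=X$. If $\gamma(s_0)\in\Hb$,
then $s_0$ is isolated in $B$. On each side of $s_0$, the function
$w=\dot z$ is continuous and nonzero, so it is negative before $s_0$ and
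positive after. Since $y$, $\eta'$, and $w^2$ are continuous, one finds
$\gamma(s_0^\pm)=\varrho^\pm$.

\emph{Case 3: $\gamma(s_0)\in\Gb$ and $F_0:=F(s_0)\le0$.} As $\gamma$ is
continuous at $s_0$, the functions $y$ and $\eta'$ are differentiable at
$s_0$, with derivatives given by $\Hp$. By \eqref{eq:X}, it remains to
show that $w(s)=o(s-s_0)$. Consider the Lipschitz function
\[
e=w^2-2F_0\,z .
\]
One has $e\ge w^2$ and $e(s_0)=0$. By \eqref{eq:zw},
$\dot e=2w(F-F_0)$ almost everywhere, so that
$\big|\frac d{ds}\sqrt{e+\eps}\,\big|\le|F-F_0|$ for all $\eps>0$.
Integrating and letting $\eps\to0$ gives
\[
|w(s)|\le\sqrt{e(s)}\le\Big|\int_{s_0}^s|F(s')-F_0|\,ds'\Big|
=o(s-s_0).
\]
Thus $\dot\gamma(s_0)=X(\gamma(s_0))$, and both conditions of
Definition~\ref{def:gb} hold.
\end{proof}

\end{document}
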